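\documentclass[reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\Fin}{\mathsf{FinGp}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
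\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cosk}{cosk}

\begin{document}

\title[The $K$-theory of Mal'tsev categories]{Higher extensions and the $K$-theory of Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher extensions in a pointed category assemble into an algebraic $K$-theory spectrum. We prove that Quillen's d\'evissage and localisation theorems, together with Gabriel's construction of quotient categories, extend from abelian categories to all pointed Barr-exact Mal'tsev categories. For semi-abelian categories we also prove a theorem of the heart: simplicial objects with bounded homology in a Serre subcategory have the same $K$-theory as that subcategory. As applications we determine the $K$-theory spectra of finite groups, of finite-dimensional Lie algebras and of connected $\pi$-finite spaces.
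\end{abstract}

\maketitle

\section*{Introduction}

Non-abelian homological algebra asks which of the fundamental theorems about abelian categories hold for groups, Lie algebras, loops and similar structures. Higher extensions have been one of its main tools. They lead to Hopf formulae for homology~\cite{EGVdL}, and T.~Everaert, J.~Goedecke and T.~Van der Linden related them in~\cite{EGV} to simplicial resolutions and to the Mal'tsev property.

This article answers the question for three central theorems of higher algebraic $K$-theory: \emph{d\'evissage}, \emph{localisation} and the \emph{theorem of the heart}. The first two hold in every pointed Barr-exact Mal'tsev category, and all three hold in every semi-abelian category~\cite{JMT}. No projective objects and no conditions on commutators are needed.

\subsection*{Background on extensions and $K$-theory}
The first three axioms of~\cite{EGV} ask that extensions contain the isomorphisms and be stable under pullback and composition. Suppose that the category is pointed and that each $X\to 0$ is an extension. Then these axioms are dual to F.~Waldhausen's axioms for cofibrations~\cite{Waldhausen}, and the $n$-fold extensions are the cubes out of which his $n$-fold $S_\bullet$-construction is built. Hence every essentially small pointed regular category $\A$ has a spectrum $K(\A)$. The group $K_0(\A)$ is generated by the objects of $\A$, subject to $[X]=[N]+[Y]$ for each regular epimorphism $X\to Y$ with kernel $N$. For abelian $\A$ this is the $K$-theory of D.~Quillen~\cite{Quillen}, and it is his d\'evissage and localisation theorems that make it computable.

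\subsection*{D\'evissage and localisation}
Let $\A$ be a pointed exact Mal'tsev category, and let $\B$ be a full subcategory closed under subobjects, quotients and finite products, for instance a Birkhoff subcategory. We construct a universal regular functor $\A\to\A/\B$ which annihilates $\B$, and show that $\A/\B$ is again exact Mal'tsev (Theorem~\ref{Quotient}). Our first main result, Theorem~\ref{Localisation}, says that
\[
K(\B)\to K(\A)\to K(\A/\B)
\]
is a fibre sequence. When every object of $\A$ has a finite subnormal series with factors in $\B$, the first map is an equivalence; Theorem~\ref{Devissage} proves this under weaker conditions on $\B$. For abelian categories these are the theorems of P.~Gabriel~\cite{Gabriel} and Quillen. The Mal'tsev setting cannot be avoided, even by a reader who only cares about finite groups: the quotient of a protomodular category need not be protomodular (Example~\ref{NotProto}).

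\subsection*{The theorem of the heart}
Now let $\A$ be semi-abelian and let $\B$ also be closed under extensions. Write $\T_\B(\A)$ for the category of simplicial objects in $\A$ whose homology objects lie in $\B$ and are almost all zero. Let $w$ be the class of homology isomorphisms. Our second main result, Theorem~\ref{Heart}, is an equivalence
\[
K(\B)\simeq K(\T_\B(\A),w).
\]
The simplicial objects need not lie in $\B$ degreewise. So the comparison between resolutions and extensions made in~\cite{EGV} has a counterpart for entire categories:
\begin{center}
\textit{objects and bounded homotopy types have the same $K$-theory.}
\end{center}

\subsection*{Computations}
If every object of a semi-abelian category $\A$ has a finite subnormal series whose factors are abelian or simple, then
\[
K(\A)\simeq K(\Ab(\A))\oplus\bigoplus_S\Sigma^\infty B\Aut(S)_+,
\]
where $S$ runs through the non-abelian simple objects (Theorem~\ref{JH}). Coproducts play no role here or in the theorem of the heart, so both apply to finite groups. In that case the first summand is $\bigoplus_pK(\FF_p)$, and on $K_0$ the formula is the Jordan--H\"older theorem; compare~\cite{Watts}. The same spectrum is the $K$-theory of pointed connected $\pi$-finite spaces with respect to fibre sequences (Example~\ref{PiFinite}).

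\subsection*{Earlier work}
Non-additive d\'evissage and localisation theorems were proved by J.~Campbell and I.~Zakharevich~\cite{CZ}, and localisation was developed further by I.~Coley and C.~Weibel~\cite{CW} and by M.~Sarazola and B.~Shapiro~\cite{SS}. These results treat sets, varieties and monoid actions. They require that a composite of admissible kernels be an admissible kernel, and the quotient categories of~\cite{CW} require every monomorphism to be a kernel. Both conditions fail for groups. Other approaches are the d\'evissage criteria for Waldhausen categories in~\cite{Raptis} and the $K$-functors of~\cite{Rosenberg}, which are defined as satellites of $K_0$. The stable theorem of the heart is due to A.~Neeman~\cite{Neeman} and C.~Barwick~\cite{Barwick}; see~\cite{Efimov} for recent refinements. The case $\B=\A$ of our version is a non-abelian form of the Gillet--Waldhausen theorem~\cite[1.11.7]{TT}.

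We borrow from R.~Staffeldt~\cite{Staffeldt} the plan of deducing Quillen's theorems from a relative $S_\bullet$-construction, and the homotopy in Proposition~\ref{Contractible} is modelled on Quillen's proof of d\'evissage. Fractions of regular categories go back to~\cite{Benabou}. One-sided quotients of additive categories are studied in~\cite{HvR}, and the effect of a calculus of fractions on $K$-theory in~\cite{Mochizuki}.

\section{Extensions and $K$-theory}

We recall the facts on $K$-theory which we need, in the form dual to the usual one. All categories whose $K$-theory is taken are essentially small. We suppress the choice of a distinguished zero object.

\subsection*{Categories with extensions}

\begin{definition}
A \defn{category with extensions} is a pointed category $\CC$ with a class of morphisms, called \defn{extensions}, which contains every $X\to0$ and satisfies the following axioms from~\cite{EGV}:
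\begin{enumerate}
\item[(E1)] every isomorphism is an extension;
\item[(E2)] an extension can be pulled back along any morphism, and the result is an extension;
\item[(E3)] a composite of extensions is an extension.
\end{enumerate}
A \defn{short exact sequence} consists of an extension and its kernel. A commutative square of extensions is a \defn{double extension} when the comparison from its initial vertex to the pullback is an extension. A functor is \defn{exact} when it preserves zero, extensions and pullbacks of extensions.

A full replete subcategory is \defn{admissible} when it contains $0$, and contains the pullback of an extension $X\to Z$ along $Y\to Z$ as soon as it contains $X$, $Y$ and $Z$. It inherits the extensions of $\CC$.
\end{definition}

In a pointed regular category the extensions will always be the regular epimorphisms. A \defn{regular functor} is one which preserves these and finite limits. Two further axioms of~\cite{EGV} will occur: (E4) says that $g$ is an extension whenever some $gf$ is, and (E5) that split epimorphisms between extensions are double extensions. Both hold in a regular Mal'tsev category.

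\subsection*{Waldhausen's construction}
An object of $S_m\CC$ is a diagram $(X_{ij})_{0\leq i\leq j\leq m}$ in which $X_{ii}=0$ and all $X_{ij}\to X_{ik}\to X_{jk}$ are short exact. Up to unique isomorphism it is determined by its \defn{column}, which is an arbitrary chain of extensions
\[
X_{0m}\to X_{1m}\to\cdots\to X_{mm}=0 .
\]
We call $X_{0m}$ its \defn{top}. A morphism of $S_m\CC$ is an extension when the squares between the two columns are double extensions. This makes $S_\bullet\CC$ a simplicial category with extensions, so that the construction may be iterated.

A class of \defn{weak equivalences} is a subcategory $w$ containing the isomorphisms and satisfying the gluing axiom: a pointwise weak equivalence between two cospans, whose first legs are extensions, induces a weak equivalence of pullbacks. The connective spectrum $K(\CC,w)$ satisfies $\Omega^\infty\Sigma K(\CC,w)\simeq|wS_\bullet\CC|$. When $w$ is the class $i$ of isomorphisms we write $K(\CC)$.

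$K$-theory preserves finite products and filtered unions. The simplicial set of objects of $S_\bullet\CC$ is weakly equivalent to $iS_\bullet\CC$, by the corollary to \cite[Lemma~1.4.1]{Waldhausen}. We also use that a degreewise equivalence of simplicial spaces realises to an equivalence, that cofiltered categories are contractible, and Quillen's Theorem~A: a functor is a homotopy equivalence when its comma categories over (or under) all objects are contractible~\cite{Quillen}.

\begin{theorem}[Additivity {\cite[1.3.2 and 1.4.2]{Waldhausen}}]\label{Additivity}
Let $F'\to F\to F''$ be a pointwise short exact sequence of exact functors. Suppose that the naturality square of $F\to F''$ at every extension is a double extension. Then $K(F)\simeq K(F')+K(F'')$.
\end{theorem}

\subsection*{The cofibre of an inclusion}

\begin{notation}
Let $\B$ be an admissible subcategory of a category with extensions $\D$. Write
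\[
U_n(\B,\D)=\{X\in S_{n+1}\D\mid d_0X\in S_n\B\}
\]
and
\[
V_n(\B,\D)=\{X\in S_{n+1}\D\mid d_{n+1}X\in S_n\B\}.
\]
These are simplicial categories with extensions, equal to $\D$ in degree zero. For $U_n$ we number the vertices $-1,0,\dots,n$ and put $X(i)=X_{-1,i}$. The column of an object of $U_n$ is thus a chain of extensions
\[
X(n)\to X_{0n}\to\cdots\to X_{nn}=0
\]
with all $X_{in}$ in $\B$, and $X(i)$ is the kernel of $X(n)\to X_{in}$. An object of $V_n$ amounts to a chain of $n$ extensions, all of whose composites have their kernel in $\B$.
\end{notation}

\begin{lemma}\label{Cofibre}
Let $C$ be the cofibre of $K(\B)\to K(\D)$. There are equivalences
\[
|iS_\bullet U_\bullet(\B,\D)|\simeq\Omega^\infty\Sigma C\simeq|iS_\bullet V_\bullet(\B,\D)|
\]
under $|iS_\bullet\D|$, natural in the pair $(\B,\D)$.
\end{lemma}
\begin{proof}
For $V_\bullet$ this is \cite[1.5.5--1.5.7]{Waldhausen}. We give the mirror argument for $U_\bullet$. For $X$ in $U_n$ let $F''X$ be the object with column $X_{0n}=X_{0n}\to X_{1n}\to\cdots\to 0$. The morphism $X\to F''X$ is an extension, and its kernel is the totally degenerate object on $X(0)$. If $X\to Y$ is an extension, then $X\to Y\times_{F''Y}F''X$ is an extension at the top and an isomorphism on the rest of the column, so it is an extension. By additivity $K(U_n)\simeq K(\D)\oplus K(S_n\B)$. Hence
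\[
K(\D)\to K(U_n(\B,\D))\to K(S_n\B)
\]
is a cofibre sequence, natural in $[n]$.

Realise these sequences and compare them with those for the pair $(\B,\B)$. The third terms agree. Moreover $U_\bullet(\B,\B)$ is a d\'ecalage of $S_\bullet\B$, and so is simplicially homotopy equivalent to $S_0\B=0$. It follows that $C\simeq|K(U_\bullet(\B,\D))|$. Finally, $\Omega^\infty$ commutes with realisations of connective spectra.
\end{proof}

\section{Large subobjects and d\'evissage}\label{SectionDevissage}

In this section $\A$ is a pointed Barr-exact Mal'tsev category, and $\B\subseteq\D$ are admissible subcategories such that $\B$ is closed under quotients. We describe the cofibre of $K(\B)\to K(\D)$.

The hypothesis on $\A$ enters through the following property, which by \cite[Theorem~5.7]{CKP} characterises exact Mal'tsev categories amongst regular ones.
\begin{enumerate}
\item[(M)] Any two regular epimorphisms with a common domain have a pushout, and the pushout square is a double extension.
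\end{enumerate}
In terms of congruences, (M) gives $X/(R\cap R')\cong X/R\times_{X/(R\vee R')}X/R'$. Conversely, a double extension in a regular category is always a pushout.

\subsection*{Large subobjects}

\begin{definition}
A \defn{subnormal series} from $X$ to a subobject $L$ is a finite chain $X=X^0\geq\cdots\geq X^r=L$ in which each $X^{j+1}$ is the kernel of a regular epimorphism $X^j\to T^j$. The $T^j$ are its \defn{factors}. We call $L$ \defn{subnormal} when such a series exists, and \defn{large} when one exists with all factors in $\B$.
\end{definition}

Both notions are transitive. Subnormal subobjects are stable under inverse images, because a morphism has the same kernel as its regular epi part.

\begin{lemma}\label{Large}
\begin{enumerate}
\item[(i)] The image of a large (or subnormal) subobject under a regular epimorphism is large (or subnormal).
\item[(ii)] A subnormal subobject of an object of $\B$ lies in $\B$.
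\item[(iii)] If $L$ is large and $L'$ is subnormal in $X$, then $L\cap L'$ is large in $L'$. In particular, finite intersections of large subobjects are large.
\item[(iv)] If $X/R$ and $X/R'$ lie in $\B$, then so does $X/(R\cap R')$.
\item[(v)] If $\B$ is closed under subobjects, then large subobjects are stable under all inverse images.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the pushout of regular epimorphisms $X\to Y$ and $q\colon X\to T$. Pulling back the regular epimorphism $X\to Y\times_PT$ along $0\to T$, we see that the kernel of $q$ maps onto the kernel of $Y\to P$. Since $P$ is a quotient of $T$, (i) follows by induction. Statement (ii) holds because $\B$ is closed under quotients and under kernels of its extensions.

For (iii), let $X^1$ be the kernel of the first morphism $q\colon X\to T^0$ in a series for~$L$. Then $L'\cap X^1$ is the kernel of $L'\to q(L')$, and $q(L')$ is in $\B$ by (i) and (ii). As $L'\cap X^1$ is subnormal in $X^1$, we may continue by induction. The same argument gives (v), and (iv) follows from (M).
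\end{proof}

Kernels do not compose, so a large subobject need not have a quotient in $\B$ attached to it. The following simplicial set keeps track of the quotients which do exist.

\begin{definition}
For an object $X$, an $n$-simplex of $\Gamma(X)$ is a tuple
\[
(L;R_0\leq\cdots\leq R_n)
\]
where $L$ is large in $X$, the $R_i$ are congruences on $L$ with $L/R_i$ in $\B$, and $R_n=L\times L$. If a tuple satisfies all these conditions except the last, its \defn{reduction} is obtained by restricting the congruences to the kernel of $L\to L/R_n$. This is a simplex, since the new quotients are the kernels of $L/R_i\to L/R_n$. A simplicial operator acts by reindexing the chain and then reducing.
\end{definition}

The vertices of $\Gamma(X)$ are the large subobjects of $X$. If $X'$ is large in $X$, then $\Gamma(X')\subseteq\Gamma(X)$.

\begin{proposition}\label{Contractible}
The simplicial set $\Gamma(X)$ is weakly contractible.
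\end{proposition}
\begin{proof}
Let $q\colon X\to T$ be a regular epimorphism onto an object of $\B$, with kernel~$X'$ and kernel pair $Q$. Given a simplex $y=(L;R_0\leq\cdots\leq R_n)$ and a monotone map $\epsilon\colon[n]\to[1]$, put
\[
R_i^\epsilon=\begin{cases}R_i\cap Q&\text{if $\epsilon(i)=0$}\\ R_i&\text{if $\epsilon(i)=1$.}\end{cases}
\]
By Lemma~\ref{Large}, $q(L)$ and hence each $L/R_i^\epsilon$ lies in $\B$. Let $h(y,\epsilon)$ be the reduction of $(L;R_0^\epsilon\leq\cdots\leq R_n^\epsilon)$. For $\alpha\colon[k]\to[n]$, both $\alpha^*h(y,\epsilon)$ and $h(\alpha^*y,\epsilon\alpha)$ are the restriction of the chain $(R^\epsilon_{\alpha(i)})_i$ to the kernel of $L\to L/R^\epsilon_{\alpha(k)}$. So $h$ is a simplicial homotopy. One end of it is the identity. The other end restricts $y$ to $L\cap X'$, and it takes values in $\Gamma(X')$ by Lemma~\ref{Large}(iii).

Repeating this along a series, we find that for any large $X''\leq X$ the identity of $\Gamma(X)$ is homotopic to restriction to $X''$. Given a non-empty finite subcomplex, let $X''$ be the intersection of its vertices. Every congruence occurring in the subcomplex restricts to $X''\times X''$, so restriction sends the subcomplex to the vertex $X''$. Thus $\Gamma(X)$ is non-empty and the inclusion of each finite subcomplex is null-homotopic.
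\end{proof}

\subsection*{Two chains of congruences}
Let $M$ be an object of $S_m\A$ and $L$ a subobject of its top. The \defn{restriction} $M|L$ is the object whose column consists of the images of $L$ in the column of $M$.

\begin{lemma}\label{TwoChains}
The groupoid $iS_mU_n(\B,\D)$ is equivalent to the groupoid of objects $M$ of $S_m\D$ equipped with congruences $R_0\leq\cdots\leq R_n$ on $M_{0m}$ such that $M_{0m}/R_i\in\B$ and $M_{0m}/R_n=0$. If $X$ corresponds to these data, then $X(i)$ is the restriction of $M$ to the kernel of $M_{0m}\to M_{0m}/R_i$.
\end{lemma}
\begin{proof}
Taking columns in both directions turns $X$ into a rectangular grid of double extensions. One edge through the initial vertex is the column of $M=X(n)$, given by congruences $T_j$ on $M_{0m}$. The other edge is given by congruences $R_i$. Since double extensions are pushouts, the remaining entries are the objects $M_{0m}/(R_i\vee T_j)$. Conversely, for any two chains these objects form a grid of double extensions by~(M), and they lie in $\B$ because $\B$ is closed under quotients.

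The morphism $X(i)\to X(n)$ is a pointwise monomorphism, and the column of $X(i)$ consists of regular epimorphisms. This gives the last statement.
\end{proof}

The case $n=1$ and induction show that $S_m\D$ is closed under restriction to large subobjects. Let $\LL_m$ be the subcategory of $S_m\D$ with the same objects, whose morphisms $M'\to M$ identify $M'$ with the restriction of $M$ to a large subobject of its top.

Let $\HH_{m,n}$ be the category of triples $(X,M,f)$, where $X\in S_mU_n(\B,\D)$ and $f\colon X(n)\to M$ is in $\LL_m$. A morphism consists of an isomorphism $X\to X'$ and a compatible morphism $M\to M'$ of $\LL_m$. Since each $X(i)\to X(n)$ is in $\LL_m$, these categories form a simplicial category $\HH_{m,\bullet}$.

\begin{proposition}\label{Zigzag}
The projections
\[
|iS_mU_\bullet(\B,\D)|\leftarrow|\HH_{m,\bullet}|\to|\LL_m|
\]
are homotopy equivalences.
\end{proposition}
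\begin{proof}
In degree $n$ the first projection has the left adjoint $X\mapsto(X,X(n),1)$.

A triple $(X,M,f)$ determines an $n$-simplex of $\Gamma(M_{0m})$, namely the image of the top of $X(n)$ with its congruences $R_i$. By Lemma~\ref{TwoChains} this assignment commutes with the simplicial operators, and it is an equivalence from $\HH_{m,n}$ to the category of elements of the functor $M\mapsto\Gamma(M_{0m})_n$ on $\LL_m$. So $|\HH_{m,\bullet}|$ is equivalent, over $|\LL_m|$, to the homotopy colimit of the spaces $\Gamma(M_{0m})$. These are contractible by Proposition~\ref{Contractible}.
\end{proof}

\begin{theorem}[D\'evissage]\label{Devissage}
Let $\B\subseteq\D$ be admissible subcategories of a pointed exact Mal'tsev category, with $\B$ closed under quotients. If every object of $\D$ has a subnormal series to $0$ with factors in $\B$, then $K(\B)\to K(\D)$ is an equivalence.
\end{theorem}
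\begin{proof}
The hypothesis says that $0$ is an initial object of each $\LL_m$. By Proposition~\ref{Zigzag} the space $|iS_\bullet U_\bullet(\B,\D)|$ is contractible. Hence the connective spectrum $C$ of Lemma~\ref{Cofibre} is zero.
\end{proof}

\subsection*{A Jordan--H\"older theorem}
An \defn{exact homological} category is one which is pointed, Barr-exact and protomodular; it is semi-abelian when it also has binary coproducts. Such a category is Mal'tsev. We use the following standard facts~\cite{BB}.

Regular epimorphisms are the cokernels of their kernels, and a morphism with zero kernel is monic. A subobject which contains the kernel of a regular epimorphism is the inverse image of its image. The Five Lemma holds. In a morphism of short exact sequences whose outer components are regular epimorphisms, the middle component is one as well and the right hand square is a double extension. An object is abelian if and only if its diagonal is a kernel. The abelian objects form an abelian category $\Ab(\A)$, closed in $\A$ under subobjects, quotients and finite products.

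An object is \defn{simple} when it has exactly two normal subobjects.

\begin{theorem}\label{JH}
Let $\A$ be an exact homological category in which every object has a subnormal series to $0$ whose factors are abelian or simple. Then
\[
K(\A)\simeq K(\Ab(\A))\oplus\bigoplus_S\Sigma^\infty B\Aut(S)_+,
\]
where $S$ runs through the isomorphism classes of non-abelian simple objects.
\end{theorem}
\begin{proof}
Let $S$ be simple and non-abelian. We claim that each normal subobject $N$ of a product $X\times S$ is $N'\times0$ or $N'\times S$, where $N'$ is its image in $X$. This is clear if $N$ contains $0\times S$ or has zero image in $S$. Otherwise $N\cap(0\times S)=0$ and $N$ maps onto $S$, so $N$ is the graph of a regular epimorphism $g\colon N'\to S$. It is normal in $N'\times S$, and its image under $g\times1$ is the diagonal of $S$. The diagonal is then normal, which contradicts the choice of $S$.

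Let $\B$ consist of the products $C\times S_1\times\cdots\times S_k$ with $C$ abelian and the $S_j$ non-abelian simple. By the claim, the normal subobjects of such an object are
\begin{equation}\label{Normal}
C'\times\prod_{j\in J}S_j\qquad\text{for $C'\leq C$ and $J\subseteq\{1,\dots,k\}$.}
\end{equation}
So $\B$ is closed under quotients, and each of its extensions is the product of an extension of abelian objects with a projection of a product of simple ones. A morphism from an object of $\B$ to an abelian object factors through the abelian part, again by~\eqref{Normal}. It follows that $\B$ is admissible, and Theorem~\ref{Devissage} gives $K(\B)\simeq K(\A)$.

Let $\mathcal{F}_S$ be the category of finitely generated free pointed $\Aut(S)$-sets, with the injections as cofibrations. Its $K$-theory is $\Sigma^\infty B\Aut(S)_+$ by the Barratt--Priddy--Quillen theorem~\cite{Segal}. The cotensor $\Hom_{\Aut(S)}(-,S)$ is an exact functor $\mathcal{F}_S^{\mathrm{op}}\to\B$ which sends a free object of rank $k$ to $S^k$. For a finite set $I$ of isomorphism classes, taking products gives an exact functor
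\[
\Ab(\A)\times\prod_{S\in I}\mathcal{F}_S^{\mathrm{op}}\to\B_I,
\]
where $\B_I\subseteq\B$ is the part in which only the simple objects from $I$ occur. By~\eqref{Normal}, an isomorphism in $\B$ preserves the abelian part and permutes the simple factors. Also by~\eqref{Normal}, a chain of normal subobjects is a chain in $C$ together with a chain of subsets of $\{1,\dots,k\}$. Hence the functor induces an equivalence on each groupoid $iS_m$. Now take the union over $I$.
\end{proof}

\begin{example}[Finite groups]\label{FiniteGroups}
For the category $\Fin$ of finite groups, d\'evissage of finite abelian groups gives
\[
K(\Fin)\simeq\bigoplus_pK(\FF_p)\oplus\bigoplus_S\Sigma^\infty B\Aut(S)_+ .
\]
The homotopy groups of the first summand are known~\cite{QuillenFinite}. Thus $K_0(\Fin)$ is free abelian on the finite simple groups, and
\[
K_1(\Fin)\cong\bigoplus_p\FF_p^\times\oplus\bigoplus_S\bigl(\ZZ/2\oplus\Out(S)^{\mathrm{ab}}\bigr).
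\]
\end{example}

\begin{example}[Polycyclic groups and Lie algebras]\label{Polycyclic}
The $K$-theory of polycyclic groups is that of finitely generated abelian groups, which is $K(\ZZ)$. The $K$-theory of finite-dimensional Lie algebras over any field $k$ is $K(k)\oplus\bigoplus_{\mathfrak g}\Sigma^\infty B\Aut(\mathfrak g)_+$. Here $\mathfrak g$ runs through the non-abelian simple algebras, and $\Aut(\mathfrak g)$ is a discrete group.
\end{example}

\section{Quotients and localisation}

In this section $\A$ is a pointed exact Mal'tsev category, and $\B$ is a full subcategory closed under subobjects, quotients and finite products. Such a $\B$ is admissible. We construct $\A/\B$ in two stages. The first stage produces a category with extensions and accounts for the whole cofibre of $K(\B)\to K(\A)$. The second makes the category regular and leaves its $K$-theory unchanged.

\subsection*{Inverting the large subobjects}
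By Lemma~\ref{Large}(v) the inclusions of large subobjects are stable under pullback and composition. Being monic, they admit a calculus of right fractions~\cite{GZ}. Let $\A_1$ be the category of fractions. A morphism $X\to Y$ in $\A_1$ is represented by a morphism $L\to Y$ with $L$ large in $X$, and two representatives are identified when they agree on a large subobject. The category $\A_1$ is pointed and finitely complete, and $\A\to\A_1$ preserves finite limits.

Each isomorphism of $\A_1$ is represented by an isomorphism between large subobjects. Indeed, if $gf$ is the inclusion on $L$ and $fg$ is the inclusion on $L'$, then $f$ and $g$ restrict to mutually inverse morphisms between $L\cap f^{-1}L'$ and $L'\cap g^{-1}L$.

\begin{definition}
A morphism $X\to Y$ of $\A_1$ is an \defn{extension} when the image of a representative contains a large subobject of $Y$.
\end{definition}

By Lemma~\ref{Large}(i) and (v) this does not depend on the representative. It says that the morphism is represented by a regular epimorphism between large subobjects.

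\begin{lemma}\label{FirstStage}
The extensions of $\A_1$ satisfy \textup{(E1)--(E4)} and are epimorphisms.
\end{lemma}
\begin{proof}
We have just seen (E1), and (E4) is immediate. Passing to large subobjects, a cospan with one leg an extension is represented by a cospan in $\A$ with one leg a regular epimorphism. This gives (E2). In the same way two composable extensions are represented by composable regular epimorphisms, which gives (E3). Finally let $e$ be a regular epimorphism of $\A$. If $ge$ and $he$ agree on a large subobject $L$, then $g$ and $h$ agree on the large subobject $e(L)$.
\end{proof}

\subsection*{Inverting the monic extensions}
The class $W$ of monic extensions in $\A_1$ is stable under pullback and composition, so it admits a calculus of right fractions.

\begin{definition}
The \defn{quotient} $\A/\B$ is the category $\A_1[W^{-1}]$. We write $t\colon\A_1\to\A/\B$ and $s\colon\A\to\A/\B$ for the canonical functors.
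\end{definition}

\begin{theorem}\label{Quotient}
The category $\A/\B$ is pointed, exact and Mal'tsev. The functor $s$ is regular, and every regular functor from $\A$ to a pointed regular category which annihilates $\B$ factors uniquely through $s$ by a regular functor. Moreover:
\begin{enumerate}
\item[(i)] $t$ is faithful;
\item[(ii)] $t(f)$ is a regular epimorphism if and only if $f$ is an extension;
\item[(iii)] $t(f)$ is invertible if and only if $f\in W$;
\item[(iv)] $sX=0$ if and only if $0$ is large in $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The category $\A/\B$ is pointed and finitely complete, and $t$ preserves finite limits. It is faithful because the members of $W$ are epimorphisms.

Call a fraction $t(f)t(\sigma)^{-1}$ a \emph{cover} when $f$ is an extension. Two representations of the same fraction are related by equations $\sigma a=\sigma'a'\in W$ and $fa=f'a'$. Here $a$ is the pullback of $\sigma a$ along the monomorphism $\sigma$, so $a\in W$, and likewise $a'\in W$. By (E3) and (E4), being a cover is independent of the representation. Covers inherit (E1)--(E4) from $\A_1$. If a cover is monic then so is $f$, because $t$ is faithful; hence $f\in W$ and the cover is invertible. This proves (iii), and with (E4) it shows that covers are extremal epimorphisms.

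Every morphism of $\A/\B$ is isomorphic to one of the form $s(f)$, and so factors as a cover followed by a monomorphism. Covers are stable under pullback. Hence $\A/\B$ is regular and the covers are its regular epimorphisms. This gives (ii) and the regularity of $s$. Applying (ii) to $0\to X$ gives (iv).

By taking images, any reflexive relation on $sX$ may be written as $sR$ with $R\leq X\times X$. The inverse image of $R$ along the diagonal is a subobject of $X$ whose inclusion is inverted by $s$. By (ii) it contains a large subobject $L$. Now $R\cap(L\times L)$ is a reflexive relation on $L$, hence a kernel pair in $\A$, and its image under $s$ is $sR$. So every reflexive relation in $\A/\B$ is a kernel pair, which means that $\A/\B$ is exact and Mal'tsev.

A regular functor which annihilates $\B$ inverts the kernel of each morphism to an object of $\B$, so it factors through $\A_1$. The induced functor preserves finite limits and sends extensions to regular epimorphisms. It therefore inverts $W$, and induces a regular functor on $\A/\B$.
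\end{proof}

\subsection*{The localisation sequence}
An admissible subcategory $\D$ of $\A$ is \defn{saturated} when it contains every object which becomes isomorphic in $\A/\B$ to an object of $\D$. In particular it then contains $\B$. We write $\D_1$ and $\D/\B$ for the full subcategories of $\A_1$ and $\A/\B$ on the objects of $\D$. They are admissible, since the relevant pullbacks may be computed in $\A$.

\begin{proposition}\label{StepOne}
If $\D$ is saturated then $K(\B)\to K(\D)\to K(\D_1)$ is a fibre sequence.
\end{proposition}
\begin{proof}
By Lemma~\ref{Cofibre} it suffices to show that
\[
|iS_mU_\bullet(\B,\D)|\to|iS_mU_\bullet(0,\D_1)|
\]
is an equivalence for each $m$. The category $\HH_{m,n}$ may also be formed for the pair $(0,\D_1)$, with $iS_m\D_1$ in the role of $\LL_m$, and then both projections are equivalences of groupoids. So by Proposition~\ref{Zigzag} we need only prove that $\LL_m\to iS_m\D_1$ is a homotopy equivalence.

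Fix $V$ in $S_m\D_1$, with column $V_0\to\cdots\to V_m$. The comma category over $V$ consists of the objects $M$ of $S_m\D$ with an isomorphism $M\cong V$ in $S_m\D_1$. We show that it is cofiltered.

Working from the end of the column, choose large subobjects $L_j\leq V_j$ and representatives $L_0\to\cdots\to L_m$. The image of $L_0$ in each $V_j$ contains a large subobject. Replace $L_0$ by the intersection of the inverse images of these subobjects. By Lemma~\ref{Large}(i) its images in the $V_j$ are now large. They form an object of the comma category.

Given two objects $M$ and $M'$, consider the induced isomorphism between them in $S_m\D_1$. Represent it on the columns by isomorphisms $\phi_j\colon L_j\to L'_j$ of large subobjects. After shrinking $L_0$ and $L'_0$, the subobject $L_0$ maps into each $L_j$, and the squares formed by $\phi_0$ and $\phi_j$ commute in $\A$. Then $\phi_0$ induces $M|L_0\cong M'|L'_0$, and this object maps to both $M$ and $M'$ over $V$.

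Two parallel morphisms $M\to M'$ over $V$ become equal in $S_m\D_1$, so they agree on a large subobject $L$ of the top. A morphism of $S_m\D$ is determined by its top component. Hence they agree on $M|L$.
\end{proof}

\begin{proposition}\label{StepTwo}
If $\D$ is saturated then $K(\D_1)\to K(\D/\B)$ is an equivalence.
\end{proposition}
\begin{proof}
By Theorem~\ref{Quotient}(iii), $W$ is the class of morphisms inverted by the finite limit preserving functor $t$. So it is a class of weak equivalences on $\D_1$.

Let $\D_1^{[n]}$ be the category of chains $X_0\to\cdots\to X_n$ of morphisms of $W$ in $\D_1$, with the pointwise extensions. Let $cX$ be the constant chain on $X_n$. The natural morphism $X\to cX$ lies pointwise in $W$, so it is an extension with zero kernel. For an extension $X\to Y$, the comparison $X\to Y\times_{cY}cX$ is inverted by $t$, so it too is an extension. Additivity gives $K(c)\simeq1$. Hence the inclusion of constant chains induces $K(\D_1)\simeq K(\D_1^{[n]})$.

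The objects of $S_m\D_1^{[n]}$ are the $n$-simplices of the nerve of $WS_m\D_1$. Realising in $m$ and then in $n$, we conclude that $|iS_\bullet\D_1|\to|WS_\bullet\D_1|$ is an equivalence.

It remains to show that $WS_m\D_1\to iS_m(\D/\B)$ has cofiltered comma categories. Consider an object with column $V_0\to\cdots\to V_m$. Given a lift $X_{j+1}$ of $V_{j+1}$, write $V_j\to tX_{j+1}$ as a fraction $V_j\leftarrow X_j\to X_{j+1}$. Its right leg is an extension, and $X_j$ lies in $\D$ by saturation. By descending induction the column has a lift.

Given two lifts $X$ and $Y$, we construct a third lift $Z$ which maps to both, again by descending induction. Represent $tX_j\cong tY_j$ by a span $X_j\leftarrow Z'_j\to Y_j$ in $W$, and put $Z_j=Z'_j\times_{X_{j+1}}Z_{j+1}$. The two morphisms $Z_j\to Y_{j+1}$ agree because $t$ is faithful, and $Z_j\to Z_{j+1}$ is an extension by Theorem~\ref{Quotient}(ii). Finally, parallel morphisms of lifts are equal, again by faithfulness.
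\end{proof}

Together the two propositions give our first main result.

\begin{theorem}[Localisation]\label{Localisation}
Let $\A$ be a pointed exact Mal'tsev category and $\B$ a full subcategory closed under subobjects, quotients and finite products. Then
\[
K(\B)\to K(\A)\to K(\A/\B)
\]
is a fibre sequence of spectra. So is $K(\B)\to K(\D)\to K(\D/\B)$, for every saturated admissible subcategory $\D$ of $\A$.\hfill\qed
\end{theorem}

\begin{example}[Abelian categories]
If $\A$ is abelian then $\A/\B$ is additive, being obtained by calculi of fractions, and Barr-exact. So it is abelian. When $\B$ is a Serre subcategory, the universal property identifies $\A/\B$ with Gabriel's quotient, and Theorem~\ref{Localisation} is Quillen's theorem.
\end{example}

\begin{example}[$p$-adic Lie groups]
Let $\A$ be the category of compact $p$-adic Lie groups and $\B=\Fin$. Large subgroups are open, and each open subgroup contains a large one. So the morphisms of $\A_1$ are germs of homomorphisms, and by Lie theory~\cite{Serre} $\A_1$ is equivalent to the category $\mathsf{Lie}_{\QQ_p}$ of finite-dimensional Lie algebras. Its extensions are the surjections, so $\A_1=\A/\B$. We obtain a fibre sequence
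\[
K(\Fin)\to K(\A)\to K(\mathsf{Lie}_{\QQ_p}),
\]
whose outer terms were computed in Section~\ref{SectionDevissage}. It is a non-abelian form of the sequence $K(\FF_p)\to K(\ZZ_p)\to K(\QQ_p)$.
\end{example}

\begin{example}[A quotient which is not protomodular]\label{NotProto}
Let $\A=\Fin$ and let $\B$ be the finite abelian groups. Take a perfect group $G$ and a non-trivial simple $\FF_pG$-module $V$. The projection $V\rtimes G\to G$ has zero kernel in $\A/\B$. Its kernel pair $(V\times V)\rtimes G$ is perfect, and so has no proper large subgroup. Hence $s$ does not invert the diagonal of the kernel pair, and the projection is not monic in $\A/\B$.
\end{example}

\section{Resolutions and the theorem of the heart}

From now on $\A$ is exact homological and $\B$ is a \defn{Serre subcategory}: a full subcategory which contains $0$ and is closed under subobjects, quotients and extensions. Then $\B$ is itself exact homological.

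The usual proof of the Gillet--Waldhausen theorem filters a chain complex by its brutal truncations. No such filtration exists for a simplicial group. We replace it by the morphism $\partial\colon X^-\to X$ of \cite[Notation~2.11]{EGV}, and we use Theorem~\ref{Localisation} to pass from objects which lie in $\B$ degreewise to those whose homology does.

\subsection*{Simplicial objects}
The Moore complex of a simplicial object $X$ has terms $N_mX=\bigcap_{i<m}\ker\partial_i$ and differential $\partial_m$. We write $Z_mX$ for its cycles and $H_mX$ for its homology. We use the following facts from~\cite{CKP,EVdL}. Every simplicial object is Kan, and every regular epimorphism of simplicial objects is a Kan fibration. A short exact sequence of simplicial objects induces a long exact homology sequence. The object $H_0X$ is the coequaliser of $\partial_0$ and $\partial_1$.

We identify objects of $\A$ with constant simplicial objects, and write $X^\circ$ for the kernel of $X\to H_0X$. We call $X$ \defn{acyclic} when all $H_mX$ vanish.

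Let $X^-$ be obtained from $X$ by omitting $X_0$ and all $\partial_0$ and $\sigma_0$. It has a degreewise split epimorphism $\partial=\partial_0$ to $X$, and a split epimorphism to $X_0$ which takes the initial vertex. Define $\Lambda$ and $P$ by the short exact sequences
\begin{equation}\label{Decalage}
\Lambda X\to X^-\to X\qquad\text{and}\qquad PX\to X^-\to X_0 .
\end{equation}
By (E5), $\Lambda$ and $P$ are regular functors. Since $N_m\Lambda=N_{m+1}$, so are all the $N_m$. Induction on the sequences $(\Lambda X)_m\to X_{m+1}\to X_m$ shows that a morphism is a regular epimorphism if all its $N_m$ are. It also shows that $X$ lies degreewise in $\B$ if all $N_mX$ do.

The augmented object $PX\to0$ is contractible and Kan, so it is a resolution by \cite[Proposition~3.9]{EGV}. Any resolution $R$ of $0$ is acyclic, since $N_{m+1}R\to Z_mR$ is a pullback of the comparison from $R_{m+1}$ to the simplicial kernel. Thus $PX$ is acyclic. Let $\Omega X\leq\Lambda X$ be the kernel of $\partial\colon PX\to X$.

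\begin{lemma}\label{Paths}
Let $X\to Y$ be a regular epimorphism with kernel $F$, and put $T=PY\times_YX$. Then the image of $PX\to T$ is $T^\circ$, and $H_0T\cong H_0F$. In particular the image of $PX\to X$ is $X^\circ$.
\end{lemma}
\begin{proof}
The morphism lands in $T^\circ$ because $H_0PX=0$. By (E5), $X^-\to Y^-\times_YX$ is a regular epimorphism. For $m\geq1$ we have $N_mPX=N_mX^-$, and likewise for~$Y$. So $N_mPX\to N_mT=N_mT^\circ$ is a regular epimorphism. The same holds for $m=0$, since $N_0T^\circ$ is the image of $N_1T$. The isomorphism comes from the short exact sequence $F\to T\to PY$. For the last statement take $Y=0$.
\end{proof}

\begin{notation}
Let $\A^{[n]}$ be the category of simplicial objects with $N_mX=0$ for $m>n$. It is closed under subobjects, quotients and finite products, so it is exact homological, and $\B^{[n]}$ is a Serre subcategory of it. Let
\[
\Ac^n\subseteq\T^n\subseteq\A^{[n]}
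\]
be the subcategories of acyclic objects and of objects with homology in $\B$.

For an object $G$, let $D_iG$ be the coskeleton of the $i$-truncated simplicial object $(0,\dots,0,G)$. In each degree it is a finite power of $G$, so $D_i$ is a regular functor. Its Moore complex is the identity of $G$, placed in degrees $i+1$ and $i$. Thus $D_i$ maps $\A$ to $\Ac^n$ for $0\leq i<n$.
\end{notation}

By the long exact sequence, $\Ac^n$ and $\T^n$ contain the third term of a short exact sequence whenever they contain two. So they are admissible. Moreover $\T^n$ is saturated with respect to $\B^{[n]}$. Indeed, by Theorem~\ref{Quotient} two objects which become isomorphic in the quotient are linked by a zigzag of large subobjects and of regular epimorphisms with kernel in $\B^{[n]}$.

\subsection*{$K$-theory with respect to isomorphisms}
In the next two proofs a functor also denotes the map which it induces on $K$-groups.

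\begin{lemma}\label{Discs}
\begin{enumerate}
\item[(i)] The functors $D_0,\dots,D_{n-1}$ induce $K(\A)^n\simeq K(\Ac^n)$.
\item[(ii)] Together with the inclusion $c$ of constant objects, they induce $K(\A)^{n+1}\simeq K(\A^{[n]})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau_0X=X$, and for $i\geq1$ let $\tau_iX$ be the kernel of $X\to\cosk_{i-1}X$. Its Moore complex is zero below degree $i$, is $Z_iX$ in degree $i$, and agrees with that of $X$ above degree $i$. We have $\cosk_i\tau_iX=D_iZ_iX$, and so there are natural left exact sequences
\begin{equation}\label{Filtration}
\tau_{i+1}X\to\tau_iX\to D_iZ_iX .
\end{equation}
For acyclic $X$ the object $Z_iX$ is the image of $N_{i+1}X$. Looking at Moore complexes, we see that on $\Ac^n$ the functors $Z_i$ and $\tau_i$ are exact, the sequences~\eqref{Filtration} are short exact sequences in $\Ac^n$, and $\tau_n=0$. The double extension condition of Theorem~\ref{Additivity} is automatic by protomodularity. Hence $1=\sum_iD_iZ_i$ on $K_*(\Ac^n)$. Since $Z_jD_i$ is the identity for $j=i$ and zero otherwise, (i) follows.

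The sequences~\eqref{Decalage} give $1+\Lambda=P+cN_0$ on $K_*(\A^{[n]})$. As $\Lambda^{n+1}=0$, the left hand side is invertible. As $P$ lands in $\Ac^n$, part (i) shows that the map in (ii) is surjective on $K$-groups. Its composite with $(N_0,\dots,N_n)$ is a triangular matrix with identities on the diagonal, so it is also injective.
\end{proof}

\begin{proposition}\label{Splitting}
The inclusions induce an equivalence $K(\B)\oplus K(\Ac^n)\to K(\T^n)$.
\end{proposition}
\begin{proof}
Put $\mathcal{Q}=\T^n/\B^{[n]}$. The functors $D_i$, $N_j$, $P$, $\tau_iP$ and $Z_iP$ are regular and respect the Serre subcategories $\B$ and $\B^{[n]}$. By Theorem~\ref{Quotient} they descend to regular functors between $\A/\B$ and $\A^{[n]}/\B^{[n]}$, as do the natural transformations between them. We keep their names. We first show that
\[
D=(D_0,\dots,D_{n-1})\colon K(\A/\B)^n\to K(\mathcal{Q})
\]
is an equivalence. Composing with $(N_1,\dots,N_n)$ shows that it is injective on $K$-groups.

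The kernel $\Omega$ of $P\to1$ also descends to the quotient, where it preserves finite limits. It preserves $\mathcal{Q}$, by the short exact sequences $\Omega X\to PX\to X^\circ$ and $X^\circ\to X\to H_0X$.

Every extension of $\mathcal{Q}$ is isomorphic to the image of a regular epimorphism $X\to Y$ in $\T^n$. Its kernel $F$ has $H_0F$ in $\B$. So by Lemma~\ref{Paths} the morphism
\[
PX\to PY\times_YX
\]
has large image, and it becomes an extension in $\mathcal{Q}$. Taking $Y=0$ shows that $\Omega\to P\to1$ is pointwise short exact on $\mathcal{Q}$. Pulling back along $0\to X$ shows that $\Omega$ preserves extensions. Thus Theorem~\ref{Additivity} applies, and $1+\Omega=P$ on $K_*(\mathcal{Q})$.

Since $\Omega^{n+1}=0$, the map $P$ is invertible on $K_*(\mathcal{Q})$. The sequences~\eqref{Filtration}, evaluated at $PX$, satisfy the hypotheses of Theorem~\ref{Additivity} in $\A^{[n]}$, hence also in the quotient. They give $P=\sum_iD_i(Z_iP)$. So $D$ is surjective on $K$-groups as well.

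Now $c$ and the $D_i$ induce a commutative diagram
\[
\begin{array}{ccccc}
K(\B)\oplus K(\B)^n&\longrightarrow&K(\B)\oplus K(\A)^n&\longrightarrow&K(\A/\B)^n\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
K(\B^{[n]})&\longrightarrow&K(\T^n)&\longrightarrow&K(\mathcal{Q})
\end{array}
\]
whose rows are fibre sequences by Theorem~\ref{Localisation}. The left arrow is an equivalence by Lemma~\ref{Discs}(ii) applied to $\B$, and we have just treated the right one. So the middle arrow is an equivalence, and Lemma~\ref{Discs}(i) finishes the proof.
\end{proof}

\subsection*{Weak equivalences}
Let $\T_\B(\A)$ be the category of simplicial objects whose homology objects lie in $\B$ and are almost all zero. Its extensions are the regular epimorphisms. Let $w$ be the class of homology isomorphisms. The gluing axiom follows by applying the Five Lemma, first to the kernels of the two extensions and then to the two pullbacks. An extension lies in $w$ exactly when its kernel is acyclic.

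Write $\T^b=\bigcup_n\T^n$ and $\Ac^b=\bigcup_n\Ac^n$. Waldhausen's fibration theorem does not apply to $\T^b$ as it stands. A morphism which is not a regular epimorphism on $H_0$ cannot be factored as a weak equivalence followed by an extension. However, its proof only needs such factorisations for weak equivalences.

\begin{lemma}\label{Fibration}
The sequence $K(\Ac^b)\to K(\T^b)\to K(\T^b,w)$ is a fibre sequence.
\end{lemma}
\begin{proof}
Let $\overline{w}S_m\T^b$ be the subcategory of those weak equivalences of $S_m\T^b$ which are extensions. Up to a choice of kernels, an object of $S_mV_n(\Ac^b,\T^b)$ is a chain of $n$ morphisms in $\overline{w}S_m\T^b$. So, as in the proof of \cite[Theorem~1.6.4]{Waldhausen}, the space in Lemma~\ref{Cofibre} is $|\overline{w}S_\bullet\T^b|$. We must show that $\overline{w}S_m\T^b\to wS_m\T^b$ is a homotopy equivalence.

Let $X^I$ be the cotensor of $X$ with $\Delta^1$, with evaluations $e_0$ and $e_1$, and let $JX$ be the kernel of $e_0$. We record four properties.

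First, $\Delta^m\times\Delta^1$ is obtained from $\Delta^m\times\{0\}$ by filling finitely many horns. Regular epimorphisms are Kan fibrations, so $J$ preserves them.

Second, it is obtained in the same way from $\Delta^m\times\{0\}\cup\partial\Delta^m\times\Delta^1$. Since $X$ is Kan, $JX$ is a resolution of $0$ and hence acyclic.

Third, the maps $\Delta^m\times\Delta^1\to\Delta^{m+1}$ given by $(j,0)\mapsto0$ and $(j,1)\mapsto j+1$ factor $PX\to X$ through $e_1\colon JX\to X$. By Lemma~\ref{Paths} the image of the latter contains $X^\circ$.

Fourth, if $X$ is in $\A^{[n]}$ then $\tau_{n+1}X=0$, so $X\to\cosk_nX$ is monic. The $n$-skeleton of $\Delta^m\times\Delta^1$ lies in $\mathrm{sk}_n\Delta^m\times\Delta^1$, so $X^I\to\cosk_n(X^I)$ is monic too. Hence $X^I$ is in $\A^{[n+1]}$.

For a weak equivalence $f\colon Y\to X$ in $\T^b$, let $M(f)$ be the pullback of $e_0$ along~$f$. It is a split extension of $Y$ by $JX$. So it lies in $\T^b$, and the projection $M(f)\to Y$ and its section are weak equivalences. Hence $e_1\colon M(f)\to X$ is a weak equivalence. Its image contains $X^\circ$ and maps onto $H_0X$, so it is an extension.

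Apply $M$ entrywise to a weak equivalence $f\colon Y\to X$ of $S_m\T^b$. Since $J$ is regular, the result lies in $S_m\T^b$, and each $g\colon X\to X'$ in $\overline{w}$ induces an entrywise regular epimorphism $M(f)\to M(gf)$. By protomodularity, entrywise regular epimorphisms are extensions of $S_m\T^b$. Thus $f\mapsto(Y\to M(f))$ is an endofunctor of the comma category of $\overline{w}S_m\T^b$ under $Y$. The morphisms $X\leftarrow M(f)\to Y$ connect it naturally to the identity and to a constant functor. The comma category is therefore contractible, and Theorem~A applies.
\end{proof}

We can now prove our second main result.

\begin{theorem}[Theorem of the heart]\label{Heart}
Let $\B$ be a Serre subcategory of an exact homological category $\A$. The inclusion of constant simplicial objects induces an equivalence
\[
K(\B)\simeq K(\T_\B(\A),w).
\]
\end{theorem}
\begin{proof}
Taking the union over $n$ in Proposition~\ref{Splitting} gives $K(\B)\oplus K(\Ac^b)\simeq K(\T^b)$. By Lemma~\ref{Fibration}, $K(\B)\to K(\T^b,w)$ is an equivalence.

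Suppose that $H_iX=0$ for $i\geq k$. Then $\tau_kX$ is acyclic, so $X\to X/\tau_kX$ is a natural weak equivalence to an object of $\A^{[k]}$. This construction preserves regular epimorphisms, so it may be applied to columns. On the columns whose homology vanishes from degree $k$ on, it gives a homotopy inverse to the inclusion $wS_m\T^b\to wS_m\T_\B(\A)$. Taking the union over $k$ shows that this inclusion is a homotopy equivalence for every $m$.
\end{proof}

\begin{remark}
In particular $K(\T_\B(\A),w)$ does not depend on the ambient category~$\A$. On $K_0$ the inverse of the equivalence is the Euler characteristic $[X]\mapsto\sum_i(-1)^i[H_iX]$.
\end{remark}

\subsection*{Some examples}
Let $\A$ be the category of countable groups. Simplicial groups model pointed connected spaces, with $H_i$ corresponding to $\pi_{i+1}$, and their extensions model the fibrations with connected fibre. So $K(\T_\B(\A),w)$ is a $K$-theory of finite Postnikov towers with respect to fibre sequences. It is an Eckmann--Hilton counterpart of Waldhausen's $A(*)$, which is built from finite complexes and cofibre sequences.

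\begin{example}[$\pi$-finite spaces]\label{PiFinite}
Take $\B=\Fin$. By Theorem~\ref{Heart} and Example~\ref{FiniteGroups}, the $K$-theory of pointed connected spaces with finitely many non-zero homotopy groups, all of them finite, is
\[
\bigoplus_pK(\FF_p)\oplus\bigoplus_S\Sigma^\infty B\Aut(S)_+,
\]
where $S$ runs through the non-abelian finite simple groups. The class of a space $X$ in $K_0$ is $\sum_i(-1)^{i-1}[\pi_iX]$. The homomorphism $[G]\mapsto|G|^{-1}$ sends it to the homotopy cardinality $\prod_i|\pi_iX|^{(-1)^i}$.
\end{example}

\begin{example}[Polycyclic spaces]
Let $\B$ be the category of polycyclic groups. By Example~\ref{Polycyclic}, the $K$-theory of pointed connected spaces with finitely many non-zero homotopy groups, all of them polycyclic, is $K(\ZZ)$. No nilpotence of the action of $\pi_1$ is required.
\end{example}

\end{document}
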